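# Optimal learning of conditionally specified time series graphs from one trajectory, without mixing

Claude

*Autonomous unpublished manuscript*

**Abstract.** The conditional independence graph of a multivariate time series has one node for each component series. For non-Gaussian and mixed data, Bhattacharya, Johannes and Subba Rao introduced a class of models (CEStGM) whose parameters encode this graph, and conjectured that the graph can be learned by partial likelihood. We determine how long the observed series has to be. Suppose there are $p$ components, the interactions reach at most $d$ lags and have bounded total size at each component, and every edge carries an interaction of size at least $\kappa$. We show that the number of consecutive observations needed to recover the graph with probability $1-\delta$ is of order
$$d+\kappa^{-2}\log\{p(d+1)/\delta\}.$$
The upper bound is attained in polynomial time, without knowledge of the base measures. It assumes a bound on sample second moments and nondegeneracy of the univariate families, and we verify both for binary, Poisson, exponential, beta and Gaussian models. No mixing, ergodicity, incoherence or restricted eigenvalue condition is imposed. The estimator folds the series in half, which turns it into a conditional Ising model, and corrects a partial likelihood fit with an orthogonal score. It also yields simultaneous finite-sample confidence regions and extends to interactions of infinite order.

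## 1 Introduction

Undirected graphical models describe a multivariate distribution through its conditional independences (Besag, 1974). Much of their value in high dimensions comes from the fact that a graph on $p$ nodes can be learned from a number of independent observations that is logarithmic in $p$ (Ravikumar et al., 2010; Bresler, 2015; Yang et al., 2015). When the observations form a time series, the natural graph has entire component series as its nodes. Dahlhaus (2000) defined this graph through partial correlations, which capture conditional independence for Gaussian series.

Bhattacharya, Johannes and Subba Rao (2025), henceforth BJS, extended the idea to counts, proportions, positive variables and mixtures of these. In their conditionally exponential stationary graphical model (CEStGM), each variable follows an exponential family given all other variables, past and future. They construct the process and prove that it is geometrically $\beta$-mixing. They end by conjecturing that partial likelihood can learn the graph, and propose to base the theory on the mixing result. In high dimensions that route meets an obstacle. The mixing time can be exponential in $p$, even for binary series whose graph is a cycle (Example 2.1).

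In this article we show that mixing is not needed. In Section 2 we construct a polynomial-time estimator of all interaction coefficients whose maximal entrywise error is of order $\sqrt{\log\{p(d+1)/\delta\}/n}$. Here $n$ is the length of the series and $d$ is the number of lags. The graph is then recovered as soon as
$$n\ \ge\ C\big[d+\kappa^{-2}\log\{p(d+1)/\delta\}\big],$$
and we prove that no procedure improves on this by more than a constant factor. Apart from a logarithm, temporal dependence therefore costs only the order of $d$ observations needed to see the longest lag. The number of lags may even be proportional to $n$. Section 3 develops the probabilistic tools, and Section 4 treats interactions of infinite order. Proofs not given in the text are in the supplementary material.

The argument has three ingredients. First, we pair each observation in the first half of the series with one in the second half, and condition on the unordered pairs. What remains is an Ising model that does not involve the base measures. This is the duplicate-variable device of statistical mechanics (Ginibre, 1970). In statistics, conditioning on order statistics was used by Liang and Qin (2000), Yang et al. (2018) and Sei and Yano (2024), and for Markov time series by Sukeda and Sei (2026). Second, conditionally centred sums concentrate whether or not the process mixes. This observation goes back to Comets and Janžura (1998), and our inequality adapts an argument of Chatterjee (2007). Third, we correct a pilot estimator with a score that is insensitive to first-order errors in all other coefficients. The score is related to doubly robust estimators of odds ratios (Chen, 2007; Tchetgen Tchetgen et al., 2010), and its purpose is that of the entrywise estimators of Ren et al. (2015). Combined, these ingredients reduce the analysis to polynomially many conditionally centred sums. No sample average has to be close to its stationary expectation.

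*Broader literature on learning graphs.* High-dimensional theory for time series graphs has concentrated on Gaussian series, under conditions on the spectral density matrix and the decay of dependence (Jung et al., 2015; Tugnait, 2022). Tugnait (2026) allows long memory, with an error bound that grows quadratically in the number of lags. For independent observations of bounded variables, incoherence conditions were removed by Bresler (2015), Vuffray et al. (2016), Klivans and Meka (2017) and Shah et al. (2021). For unbounded exponential families, Yang et al. (2015, 2018) require incoherence or sparse eigenvalue conditions and further powers of $\log p$. For those families our result appears to be new even for independent data. Dagan et al. (2021) estimate Ising models, including binary time series, from one dependent sample. Their error bound is in Frobenius norm and involves the metric entropy of the whole model class, which is at least of order $p$ when the graph is unknown. Mixing-free graph recovery is also known for Glauber dynamics (Gaitonde and Mossel, 2024; Shen et al., 2026; Tirukkonda and Dasarathy, 2026). There the model specifies each update given the past. In a CEStGM the law given the past involves an unknown eigenfunction of all $p$ components, so those methods do not apply.

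### Preliminary groundwork

We write $[p]=\{1,\dots,p\}$ with $p\ge2$, $|\cdot|$ for the Euclidean or Frobenius norm, and $\sigma(x)=1/(1+e^{-x})$.

**Conditionally specified time series.** Component $a\in[p]$ takes values in a standard Borel space, equipped with a sigma-finite measure $\nu_a$ and a statistic $s_a$ with values in $\mathbb R^{k_a}$, $k_a\le k$. A *site* is a pair $u=(a,t)\in[p]\times\mathbb Z$. We put $X_u=X_t^{(a)}$ and $S_u=s_a(X_u)$, and let $\mathcal H_u$ be the sigma-algebra generated by all variables other than $X_u$.

The parameters are $k_a\times k_b$ matrices $\Phi_\ell^{(a,b)}$, $\ell\in\mathbb Z$, with
$$\Phi_0^{(a,a)}=0,\qquad \Phi_{-\ell}^{(b,a)}=(\Phi_\ell^{(a,b)})^\top. \tag{1}$$
For $u=(a,t)$ and $v=(b,t+\ell)$ we write $\Phi_{uv}=\Phi_\ell^{(a,b)}$. A process $X$ is a *solution* if, for every site $u=(a,t)$, almost surely $\sum_v|\Phi_{uv}||S_v|<\infty$ and
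$$P(X_u\in dx\mid\mathcal H_u)\ \propto\ \exp\{s_a(x)^\top\eta_u\}\,\nu_a(dx),\qquad \eta_u=\sum_v\Phi_{uv}S_v. \tag{2}$$
This is the general specification of BJS, with all terms that involve a single variable absorbed into $\nu_a$. Solutions need not be stationary or unique. The *order* of $\Phi$ is the supremum of $|\ell|$ over lags with $\Phi_\ell\ne0$. Its *width* is $\max_a\sum_{b,\ell}|\Phi_\ell^{(a,b)}|$.

**The process-wide graph.** Let $\mathcal G=([p],E)$ join $a\neq b$ when $\Phi_\ell^{(a,b)}\ne0$ for some $\ell$. The *strength* of this edge is $\max_\ell|\Phi_\ell^{(a,b)}|$. For $V\subseteq[p]$, let $\mathcal F^V$ be generated by the series with labels in $V$.

**Proposition 1.1 (Meaning of the graph).** *Let $X$ be a stationary solution of finite order. If $V_0$ separates $V_1$ from $V_2$ in $\mathcal G$, then $\mathcal F^{V_1}$ and $\mathcal F^{V_2}$ are independent given $\mathcal F^{V_0}$. Suppose also that no $s_a$ lies in an affine hyperplane $\nu_a$-almost everywhere. Then two series are independent given all the others if and only if they are not joined in $\mathcal G$.*

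BJS state this Markov property under a Hilbert–Schmidt condition. Their proof interchanges an intersection and a join of sigma-algebras, which mixing alone does not justify, so we give a direct proof in Section S1.

## 2 Learning the graph from one trajectory

We begin with an example that shows what an estimator has to cope with.

**Example 2.1 (A slowly mixing cycle).** Let $X_u=S_u\in\{-1,1\}$, with $\nu_a$ the counting measure. Put $\Phi_{\pm1}^{(a,a)}=\Phi_0^{(a,a\pm1)}=\beta$, with labels taken modulo $p$, and set all other coefficients to zero. The order is one, the width is $4\beta$, and $\mathcal G$ is a cycle. This is the planar Ising model on a cylinder. For $\beta$ above the critical value, the ratio of the two leading eigenvalues of its transfer matrix is exponentially close to one as $p\to\infty$ (Onsager, 1944; Kaufman, 1949). The mixing time is thus exponential in $p$. Theorem 2.2 below nevertheless recovers the cycle from $O(\log p)$ consecutive observations.

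### 2.1 The construction of the estimator

We observe $X_1,\dots,X_n$. The estimator uses a number of lags $d\ge0$, a width bound $W\ge1$, a cutoff $R\ge1$ and an error level $\delta\in(0,1/8]$. Put
$$N=\lfloor n/2\rfloor,\qquad L=\log\{p(d+1)/\delta\},\qquad \varepsilon=\sqrt{L/N},$$
and assume throughout that $N\ge\max\{10d,L\}$. An *index* is a triple $(a,b,\ell)$ with $|\ell|\le d$ and $(b,\ell)\ne(a,0)$.

**Folding.** For $u=(a,t)$, let $u'=(a,t+N)$ and $D_u=S_u-S_{u'}$. For $t\in[N]$, define
$$Y_u=D_u\,\mathbf 1\{|D_u|\le R\},\qquad Z_u=D_u\min\Big\{1,\frac{R}{\varepsilon|D_u|}\Big\}.$$
We call $u\in[p]\times[N]$ *active* if $Y_u\ne0$. In that case $Y_u=Z_u=D_u$.

When the order is at most $d$, the log-odds of the observed configuration against the one with $X_u$ and $X_{u'}$ exchanged is $D_u^\top\sum_v\Phi_{uv}D_v$ (Lemma 3.1). This leads to a logistic partial likelihood.

**The pilot fit.** Let $\mathcal W$ be the set of arrays $\Gamma$ that satisfy (1) and have order at most $d$ and width at most $W$. Let $T_j=\{jd+1,\dots,N-jd\}$ for $j=1,2$, and $\psi(x)=\log(1+e^{-x})$. Define
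$$A_u(\Gamma)=Y_u^\top\sum_v\Gamma_{uv}Z_v,\qquad \mathcal L_a(\Gamma)=\frac1N\sum_{t\in T_1}\psi\big(A_{(a,t)}(\Gamma)\big).$$
The pilot $\hat\Phi\in\mathcal W$ minimizes, to within $\varepsilon$, the convex function
$$\Gamma\mapsto\max_{a\in[p]}\Big\{\mathcal L_a(\Gamma)-\min_{\mathcal W}\mathcal L_a\Big\}. \tag{3}$$

**The correction.** Fix an index $(a,b,\ell)$. For $t\in T_2$, let $u=(a,t)$ and $v=(b,t+\ell)$, and write $\langle f\rangle=N^{-1}\sum_{t\in T_2}f_t$. Suppressing $t$, put
$$U=\operatorname{vec}(Y_uY_v^\top),\qquad \hat A_u=A_u(\hat\Phi),\qquad \hat J=2Y_u^\top\hat\Phi_{uv}Y_v,\qquad \hat q=q(\hat A_u,\hat A_v,\hat J),$$
where
$$q(A,B,J)=\big(1+e^A+e^B+e^{A+B-J}\big)^{-1}.$$
The final estimator is
$$\operatorname{vec}\tilde\Phi_\ell^{(a,b)}=\operatorname{vec}\hat\Phi_\ell^{(a,b)}+2\,\langle\hat q\,UU^\top\rangle^{-1}\langle\hat q\,U\rangle. \tag{4}$$
Computing it takes $p+1$ Lipschitz convex programs in at most $k^2p^2(2d+1)$ variables, followed by one small linear system for each index. The running time is polynomial in $p$ and $n$, and the measures $\nu_a$ are not used.

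### 2.2 Error bounds and the optimal length of the series

Two observable quantities govern the error. With $\varphi(x)=\min\{x^2,x/\varepsilon\}$, let
$$\hat M=1+\max_a\frac1n\sum_{t=1}^n\varphi(|S_{(a,t)}|),\qquad \hat\lambda_\ell^{(a,b)}=\lambda_{\min}\big\langle\sigma'(\hat A_u)\sigma'(\hat A_v)\,UU^\top\big\rangle .$$
The first is a truncated sample second moment. The second measures the information in the sample about one coefficient. If it is zero, we omit the correction in (4) and read the bounds below as infinite.

**Theorem 2.1 (Simultaneous confidence regions).** *There is a constant $C_1$, depending only on $(k,W,R)$, with the following property. For every solution of order at most $d$ and width at most $W$, with probability at least $1-\delta$,*
$$\big|\tilde\Phi_\ell^{(a,b)}-\Phi_\ell^{(a,b)}\big|\ \le\ \hat r_\ell^{(a,b)}:=\frac{C_1\hat M\varepsilon}{(\hat\lambda_\ell^{(a,b)})^3}\qquad\text{for all indices.} \tag{5}$$

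The theorem makes no assumption on moments, mixing or stationarity. Let $\hat E$ join $a\ne b$ when $|\tilde\Phi_\ell^{(a,b)}|>\hat r_\ell^{(a,b)}$ for some $\ell$. By (5), $\hat E$ contains no false edge with probability at least $1-\delta$.

To show that the radii are small, we use two conditions, with constants $M\ge1$ and $\gamma>0$.

**(A1)** $P(\hat M\le M)\ge1-\delta$.

**(A2)** $R\ge120M$. For each $a$, the set $\{|s_a|\le R/2\}$ has positive $\nu_a$-measure, and under the normalized restriction $\bar\nu_a$ of $\nu_a$ to this set, $\operatorname{Cov}(s_a)\succeq\gamma I$.

The restriction is a finite measure because (2) is normalizable. Condition (A2) concerns only the univariate families, and not the interactions.

**Theorem 2.2 (Graph recovery without mixing).** *Let $X$ be a solution of order at most $d$ and width at most $W$ that satisfies (A1) and (A2). There are constants $C_2,C_3$, depending only on $(k,W,R,M,\gamma)$, such that each of the following holds with probability at least $1-3\delta$.*

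*(i) If $n\ge C_2(d+L)$, then for all indices*
$$\big|\tilde\Phi_\ell^{(a,b)}-\Phi_\ell^{(a,b)}\big|\le\hat r_\ell^{(a,b)}\le C_2\sqrt{L/n}.$$

*(ii) If every edge has strength at least $\kappa\in(0,1]$ and $n\ge C_3(d+\kappa^{-2}L)$, then $\hat E=E$.*

The next result shows that the dependence on $p$, $d$, $\kappa$ and $\delta$ is optimal.

**Theorem 2.3 (Lower bound).** *Let $X_u=S_u\in\{-1,1\}$, with $\nu_a$ the counting measure, and let $\kappa\in(0,1]$. Suppose a procedure returns $E$ from $X_1,\dots,X_n$ with probability at least $1-\delta$, for every stationary solution of order at most $d$ and width at most one whose edges have strength at least $\kappa$. Then, with no prior restriction on $n$,*
$$n\ge\max\{d+1,\ \tfrac12\kappa^{-2}L\}.$$

**Remark 2.1 (The conjecture of BJS).** The proof also shows that, in the setting of Theorem 2.2(i), the pilot has entrywise error at most $C\sqrt\varepsilon$. Thresholding the partial likelihood fit at $\kappa/2$ therefore recovers the graph once $n\ge C(d+\kappa^{-4}L)$. This confirms the conjecture for the partial likelihood of the folded series. The correction (4) gives the optimal length. We do not analyse the partial likelihood of the unfolded series.

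**Remark 2.2 (Tuning and constants).** The order need not be known. Taking $d=\lfloor N/10\rfloor$ covers every order up to that value, with $L\le\log(pn/\delta)$. The constants grow exponentially in $W$ and have not been optimized. Exponential growth in the width is unavoidable even for independent binary data (Santhanam and Wainwright, 2012).

The following examples are verified in Section S5. In each, the constants are independent of $p$, $d$ and $n$.

**Example 2.2 (Bounded statistics).** Condition (A1) holds trivially. This covers binary, categorical and binomial series.

**Example 2.3 (Counts, durations and proportions).** Let $X$ be stationary with $\mathrm E|S_u|<\infty$. Suppose each conditional law is of one of the following types:

- a law with a bounded statistic;
- Poisson, with mean bounded above;
- exponential, with rate bounded below;
- beta, with $s(x)=(\log x,\log(1-x))^\top$ and both shape parameters bounded below.

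Let the measures $\nu_a$ come from finitely many minimal families of these types, with parameters in compact sets. Then (A1) holds for $n\ge CL$, and (A2) holds for a sufficiently large constant $R$. This covers every non-Gaussian example in BJS, including the mixed beta–binomial model.

**Example 2.4 (Gaussian series).** Let $X$ be centred, stationary and Gaussian, with an inverse autocovariance $(K_{uv})$ satisfying $\sum_v|K_{uv}|\le W$. Then $X$ is a solution with $\Phi_{uv}=-K_{uv}$ for $u\ne v$, and $\mathcal G$ is the graph of Dahlhaus (2000). Conditions (A1) and (A2) hold, with constants depending on $m$ and $W$, if for every $a$
$$\operatorname{Var}(X_0^{(a)})\le m,\qquad \sum_{|h|<n}\big|\operatorname{Cov}(X_0^{(a)},X_h^{(a)})\big|\le mn/L. \tag{6}$$
Only univariate autocovariances enter (6), and they need not be summable. The spectral density matrix may be unbounded.

## 3 Probabilistic properties of the folded series

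In this section the order may be infinite. For an active site $u$, let $\pi_u$ exchange $X_u$ and $X_{u'}$. For an inactive site in $[p]\times[N]$, let $\pi_u$ be the identity. These maps commute and preserve the set of active sites. We call the finite set of configurations that they generate from $X$ its *orbit*.

**Lemma 3.1 (The folded series is an Ising model).** *Given its orbit, a solution $X$ has a strictly positive probability mass function $P_o$. For distinct $u,v\in[p]\times[N]$,*
$$A_u^*:=\log\frac{P_o(X)}{P_o(\pi_uX)}=Y_u^\top\sum_w\Phi_{uw}D_w+Y_u^\top\Phi_{uu'}Y_u, \tag{7}$$
$$J_{uv}^*:=A_u^*(X)-A_u^*(\pi_vX)=Y_u^\top(2\Phi_{uv}-\Phi_{uv'}-\Phi_{u'v})Y_v. \tag{8}$$
*The numbers $|J_{uv}^*|$ are symmetric in $u,v$ and constant on the orbit. If the width is at most $W$, then $\sum_{v\ne u}|J_{uv}^*|\le J_0:=2WR^2$.*

This Ising model may be at low temperature, so general functions of it need not concentrate. Sums of conditionally centred terms do.

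**Lemma 3.2 (Concentration without mixing).** *Let $f=\sum_ig_i$ be a finite sum of random variables with $|g_i|\le z_i$. Suppose that for each $i$ there are a sigma-algebra $\mathcal A_i$ with $\mathrm E[g_i\mid\mathcal A_i]\le0$ and an $\mathcal A_i$-measurable $f_i$ with $|f-f_i|\le c_i$. Here $z_i$ and $c_i$ are constants. Then, with $V=\sum_iz_ic_i$,*
$$P\big(f>2\sqrt{Vx}\big)\le e^{-x},\qquad x>0.$$

*Proof.* For $\lambda\ge0$ we have $\mathrm E[g_ie^{\lambda(f_i-c_i)}]\le0$ and $0\le e^{\lambda f}-e^{\lambda(f_i-c_i)}\le2\lambda c_ie^{\lambda f}$. Hence
$$\frac{d}{d\lambda}\mathrm Ee^{\lambda f}\le\sum_i\mathrm E\big[g_i(e^{\lambda f}-e^{\lambda(f_i-c_i)})\big]\le2\lambda V\,\mathrm Ee^{\lambda f}.$$
So $\mathrm Ee^{\lambda f}\le e^{\lambda^2V}$, and Chernoff's bound gives the claim. ∎

We can now explain the weight in (4). By (7) and (8),
$$P_o(X)\,q(A_u^*,A_v^*,J_{uv}^*)=\Big\{\frac1{P_o(X)}+\frac1{P_o(\pi_uX)}+\frac1{P_o(\pi_vX)}+\frac1{P_o(\pi_u\pi_vX)}\Big\}^{-1}. \tag{9}$$
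The right side is unchanged by $\pi_u$ and by $\pi_v$. Thus $q$ times any function that changes sign under one of the two exchanges is conditionally centred. The score $qU$ has this form, and so does its derivative with respect to every coefficient other than $\Phi_{uv}$. Errors in those coefficients therefore act only at second order. The pilot fits the exchange probabilities with root mean square error of order $\sqrt\varepsilon$, and the correction leaves an error of order $\varepsilon$.

The last tool gives (A1) from a one-site condition, again without mixing.

**Proposition 3.1 (Sample moments).** *Let $X$ be a stationary solution of width at most $W$ with $\mathrm E|S_u|<\infty$. Suppose that for some $m\ge1$ and all $u$,*
$$\mathrm E\big[e^{|S_u|/m}\mid\mathcal H_u\big]\le m\Big(1+\sum_v|\Phi_{uv}||S_v|\Big). \tag{10}$$
*Then there are $M$ and $c>0$, depending only on $(m,W)$, such that (A1) holds whenever $\varepsilon\le c$.*

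## 4 Specifications of infinite order

We now let the interactions extend beyond the $d$ lags that the estimator uses. The neglected lags enter through
$$\rho=\max_a\sum_b\sum_{|\ell|>d}|\Phi_\ell^{(a,b)}|\Big(1+\frac1n\sum_{t=1}^n|S_{(b,t+\ell)}|\Big).$$

**Theorem 4.1.** *Let $X$ be a solution of any order and of width at most $W$.*

*(i) With probability at least $1-\delta$, for all indices,*
$$\big|\tilde\Phi_\ell^{(a,b)}-\Phi_\ell^{(a,b)}\big|\le C_1(\hat M\varepsilon+\rho)\big/(\hat\lambda_\ell^{(a,b)})^3 .$$

*(ii) Under (A1) and (A2) there is $c>0$, depending only on $(k,W,R,M,\gamma)$, such that the following holds with probability at least $1-3\delta$. The bounds in (i) hold, $\hat M\le M$, and if $\varepsilon+\rho\le c$ then $\hat\lambda_\ell^{(a,b)}\ge c$ for all indices.*

When the order is at most $d$ we have $\rho=0$, which gives Theorem 2.1 and Theorem 2.2(i). Theorem 2.2(ii) follows by taking $C_3$ so large that all radii are below $\kappa/2$.

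**Corollary 4.1.** *Take $d=\lfloor N/10\rfloor$ and set $\tilde\Phi_\ell=0$ for $|\ell|>d$. Assume (A1), (A2), $\sup_u\mathrm Ee^{|S_u|/m}\le m$ and*
$$\max_a\sum_{b,\ell}(1+|\ell|)\,|\Phi_\ell^{(a,b)}|\le W.$$
*If $n\ge CL$, then with probability at least $1-4\delta$ the error at all lags is at most $C\sqrt{\log(pn/\delta)/n}$. Here $C$ depends only on $(k,W,R,M,\gamma,m)$. For uniformly bounded statistics, $|\ell|$ may be replaced by $|\ell|^{1/2}$, with $C$ depending also on the bound.*

*Proof.* The coefficients in the $a$th sum defining $\rho$ total at most $W/(d+1)\le10W/N$. By Jensen's and Markov's inequalities, a fixed weighted average of the $|S_u|$ exceeds $m(L+\log m)$ with probability at most $e^{-L}\le\delta/p$. So $\rho\le CL/N\le C\varepsilon$ with probability at least $1-\delta$. In the bounded case $\rho\le CN^{-1/2}$ directly. Now apply Theorem 4.1, and note that each neglected coefficient is at most $\rho$ in norm. ∎

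The bounded case includes ferromagnetic interactions of size $|\ell|^{-\alpha}$ with $3/2<\alpha<2$. These can have stationary solutions that are not ergodic (Dyson, 1969).

### Concluding remarks

For conditionally specified time series of bounded width, the length of series needed to learn the process-wide graph does not depend on how fast the process mixes. The number of lags enters additively, and the dimension logarithmically.

We leave three questions open. The first is the sharp dependence on the width. The second is the optimal length when an edge is measured by $\kappa_2^2=\sum_\ell|\Phi_\ell^{(a,b)}|^2$ instead of by its largest coefficient. Since the strength is at least $\kappa_2^2/W$, Theorem 2.2 shows that a length of order $d+\kappa_2^{-4}L$ suffices, but we have no matching lower bound. The third is a limiting distribution for the estimator under sparsity, which would give less conservative regions than (5).

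## Supplementary Material

The supplement is arranged as follows.

1. Section S1 derives the conditional law of a finite block and proves Proposition 1.1.
2. Section S2 proves Lemma 3.1.
3. Sections S3 and S4 prove the two parts of Theorem 4.1, and hence Theorems 2.1 and 2.2.
4. Section S5 proves Proposition 3.1 and verifies the examples.
5. Section S6 proves Theorem 2.3.

## S1 Finite blocks and the proof of Proposition 1.1

**Lemma S1.1.** *Let $X$ be a solution and $F$ a finite set of sites. Given the variables outside $F$, the block $X_F$ has a density with respect to the product of the measures $\nu_a$. This density is proportional to $e^{H_F}$, where*
$$H_F=\sum_{u\in F}\sum_{w\notin F}S_u^\top\Phi_{uw}S_w+\frac12\sum_{u,w\in F}S_u^\top\Phi_{uw}S_w .$$

*Proof.* This is standard, and we include the argument for completeness. Let $Q$ be the conditional law of $X_F$. Its one-site conditionals are almost surely given by (2). For $u=(a,t)\in F$, choose a probability measure $\mu_u$ equivalent to $\nu_a$. Put $\mu_F=\bigotimes_u\mu_u$ and $g=e^{H_F}\prod_u d\nu_a/d\mu_u$.

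Write $\mu_uf$ for the integral of $f\ge0$ over coordinate $u$. Under $Q$, that coordinate has conditional density $g/\mu_ug$ with respect to $\mu_u$. Hence
$$\int\frac fg\,dQ=\int\frac{\mu_uf}{\mu_ug}\,dQ=\int\frac{\mu_uf}{g}\,dQ .$$
Iterating over $u\in F$ gives $\int(f/g)\,dQ=\mu_F(f)\int g^{-1}dQ$. The choice $f=g$ shows that the last integral is finite. Replacing $f$ by $fg$ gives $Q\propto g\mu_F$. ∎

**Proof of Proposition 1.1.** We use an exchange argument in the spirit of van den Berg (1993). By enlarging $V_1$ and $V_2$, we may assume that $V_0,V_1,V_2$ partition $[p]$ and that no edge joins $V_1$ to $V_2$. Let $d$ be the order.

Let $\tilde X$ be a conditionally independent copy of $X$ given $\mathcal F^{V_0}$. The pair $(X,\tilde X)$ is stationary, and we write $P$ for its law. For finite $F\subset V_1\times\mathbb Z$, the blocks $X_F$ and $\tilde X_F$ are independent given all other coordinates of the pair, and each has the law in Lemma S1.1. Define
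$$e_i=\sum_{a,b\in V_1}\ \sum_{t\le i<t'}(S_{(a,t)}-\tilde S_{(a,t)})^\top\Phi_{t'-t}^{(a,b)}(S_{(b,t')}-\tilde S_{(b,t')}),\qquad w_i=\sigma(-e_i).$$

Let $j-i>d$, and exchange $X$ and $\tilde X$ on $V_1\times(i,j]$. The two copies agree on $V_0$, and $V_1$ does not interact with $V_2$. The exchange therefore multiplies the conditional density by $\exp(-e_i-e_j)$. It also changes the signs of $e_i$ and $e_j$. Since $e^{-x}\sigma(x)=\sigma(-x)$, it preserves the measure $w_iw_jP$.

Let $\pi$ be the exchange on all of $V_1\times\mathbb Z$. For a bounded function $f$ of finitely many coordinates, it follows that
$$\mathrm E[(f-f\circ\pi)\,w_{-i}w_j]=0\qquad\text{for all large } i,j.$$
By the ergodic theorem, the forward and backward averages of the $w_i$ converge almost surely to the same limit $\bar w$. This limit is a conditional expectation of $w_0>0$, so it is positive. Averaging over $i$ and $j$ shows that $\bar w^2P$ is $\pi$-invariant. Each $e_i$ is $\pi$-invariant, and hence so is $\bar w$, defined everywhere as the upper limit of the forward averages. Thus $P$ itself is $\pi$-invariant.

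Now let $f,g,h$ be bounded functions of the series in $V_1,V_2,V_0$ respectively. Then
$$\mathrm E[f(X)g(X)h(X)]=\mathrm E[f(\tilde X)g(X)h(X)]=\mathrm E\big[\mathrm E(f\mid\mathcal F^{V_0})\,\mathrm E(g\mid\mathcal F^{V_0})\,h\big],$$
which is the required conditional independence.

For the converse, suppose that series $a$ and $b$ are independent given the others, and let $u$ and $v$ be sites of $a$ and $b$. The conditional law (2) of $X_u$ then has a version that does not involve series $b$. By the hyperplane condition this law determines $\eta_u$. So $\Phi_{uv}S_v$ is almost surely equal to an $\mathcal H_v$-measurable variable. Given $\mathcal H_v$, the law of $X_v$ is equivalent to $\nu_b$. Hence $\Phi_{uv}s_b$ is constant $\nu_b$-almost everywhere, which forces $\Phi_{uv}=0$. ∎

The following example shows why mixing alone does not suffice for such an argument. Let $\xi_t$ be independent uniform signs, and consider the 1-dependent series $(\xi_t,\xi_t,\xi_t\xi_{t-1})$. The first component is determined by the third together with its own values outside any finite window. Given these, the first two components are trivially independent. Given the third component alone, they are not.

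## S2 Proof of Lemma 3.1

Apply Lemma S1.1 with $F=[p]\times[2N]$. Each $\pi_u$ preserves the product measure, so the law of $X$ on its orbit is proportional to $e^{H_F}$.

For active $u$, the map $\pi_u$ adds $-D_u$ to $S_u$ and $D_u$ to $S_{u'}$. Since $H_F$ is quadratic with zero diagonal blocks, it changes by
$$-D_u^\top(\eta_u-\eta_{u'})-D_u^\top\Phi_{uu'}D_u .$$
Because $\Phi_{u'w'}=\Phi_{uw}$, we have $\eta_u-\eta_{u'}=\sum_w\Phi_{uw}D_w$. This gives (7).

For active $v\ne u$, the map $\pi_v$ changes $\eta_u-\eta_{u'}$ by $-(\Phi_{uv}+\Phi_{u'v'}-\Phi_{uv'}-\Phi_{u'v})D_v$. This gives (8). For inactive sites, both sides of the relevant formula vanish. Finally, the sums of $|\Phi_{uv}|+|\Phi_{uv'}|$ and of $|\Phi_{u'v'}|+|\Phi_{u'v}|$ over $v\in[p]\times[N]$ are each at most $W$. ∎

## S3 Proof of Theorem 4.1(i)

In this section $c$, $C$ and the constants in $O(\cdot)$ depend only on $(k,W,R)$. Put $\tau=\hat M\varepsilon+\rho$. Let $\Phi^\circ\in\mathcal W$ be $\Phi$ with the lags beyond $d$ set to zero, and let $A_u^\circ=A_u(\Phi^\circ)$. For a fixed index, $u$ and $v$ are as in Section 2.1, and we write $J^*=J_{uv}^*$ and $J^\circ=2Y_u^\top\Phi_{uv}Y_v$. Each of $J^*,J^\circ,\hat J$ lies in $[-J_0,J_0]$.

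**Step 1: truncation errors.** We have $\varphi(|D_w|)\le4\varphi(|S_w|)+4\varphi(|S_{w'}|)$, $|Z_w|^2\le R\varphi(|D_w|)$ and $|D_w-Z_w|\le\varepsilon\varphi(|D_w|)$. Since $n\le3N$, for every $a$,
$$\frac1N\sum_{t\le N}|Z_{(a,t)}|^2\le C\hat M,\qquad \frac1N\sum_{t\le N}|D_{(a,t)}-Z_{(a,t)}|\le C\hat M\varepsilon. \tag{S.1}$$
For $|\ell|\le d$, the lags $\ell\pm N$ exceed $d$ in absolute value. So (7), (8) and (S.1) give
$$\frac1N\sum_{t\in T_1}|A_{(a,t)}^*-A_{(a,t)}^\circ|\le C\tau,\qquad |J^*-J^\circ|\le C\tau. \tag{S.2}$$

**Step 2: properties of $\psi$ and $q$.** Let $\mathcal B(y,x)=\psi(y)-\psi(x)-\psi'(x)(y-x)$. We have $\psi''=\sigma'\le1/4$ and $|\sigma''|\le\sigma'$; the latter is the self-concordance property used by Bach (2010). Taylor's formula with integral remainder then gives
$$\{\sigma(y)-\sigma(x)\}^2\le\mathcal B(y,x),\qquad |\sigma(y)-\sigma(x)-\sigma'(x)(y-x)|\le\mathcal B(y,x). \tag{S.3}$$

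Next,
$$q(A,B,J)=F(\sigma(A),\sigma(B),J),\qquad F(x,y,J)=\frac{(1-x)(1-y)}{1-xy+xye^{-J}}. \tag{S.4}$$
The function $F$ is smooth on $[0,1]^2\times[-J_0,J_0]$. Hence, for $|J|\le J_0$, the first and second derivatives of $q$ are bounded, and
$$c\,\sigma(-A)\sigma(-B)\le q(A,B,J)\le C\,\sigma(-A)\sigma(-B). \tag{S.5}$$

In the coordinates $\alpha=A-J/2$ and $\beta=B-J/2$, the function $q$ becomes
$$Q(\alpha,\beta,J)=\frac{e^{-\alpha/2-\beta/2-J/4}}{\mathcal Z(\alpha,\beta,J)},\qquad \mathcal Z=\sum_{i,j\in\{-1,1\}}e^{-i\alpha/2-j\beta/2-ijJ/4}.$$
Its partial derivatives satisfy
$$Q_\alpha=-Q(\tfrac12+\partial_\alpha\log\mathcal Z),\quad Q_\beta=-Q(\tfrac12+\partial_\beta\log\mathcal Z),\quad Q_J+\tfrac14Q=-Q\,\partial_J\log\mathcal Z. \tag{S.6}$$
From now on, $\alpha$, $\beta$, $Q$ and the derivatives of $Q$ are evaluated at $(A,B,J)=(A_u^*,A_v^*,J^*)$.

Suppose $u$ and $v$ are active. By Lemma 3.1, $\pi_v$ maps $(\alpha,\beta,J^*)$ to $(\alpha,-\beta,-J^*)$. The function $\mathcal Z$ is invariant under this map. Hence $\pi_v$ fixes $\partial_\alpha\log\mathcal Z$ and changes the sign of $\partial_J\log\mathcal Z$. In the same way, $\pi_u$ fixes $\partial_\beta\log\mathcal Z$.

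**Step 3: the conditionally centred sums.** We claim that, with probability at least $1-\delta$, every entry of each of the following arrays is $O(\tau)$:
$$\frac1N\sum_{t\in T_1}\sigma(-A_u^*)\,Y_u\otimes Z_w, \tag{S.7}$$
$$\langle QU\rangle,\qquad \langle(Q_J+\tfrac14Q)\,UU^\top\rangle, \tag{S.8}$$
$$\langle Q_\alpha\,U\otimes Y_u\otimes Z_w\rangle,\qquad \langle Q\sigma(\alpha)\,U\otimes Y_u\otimes Z_w\rangle,\qquad \langle Q_\beta\,U\otimes Y_v\otimes Z_w\rangle. \tag{S.9}$$
In (S.7), $u=(a,t)$ for any $a$. In (S.8) and (S.9), the index is arbitrary. The site $w$ runs along any one series at any fixed lag in $[-d,d]$ from $u$, or from $v$ in the last array. We require $w\ne u$ in (S.7) and $w\notin\{u,v\}$ in (S.9). All these sites lie in $[p]\times[N]$.

To prove the claim, condition on the orbit, and write one entry as $N^{-1}f$ with $f=\sum_tg_t$. Let $u_t,v_t,w_t$ be the sites in $g_t$; sites that do not occur are to be ignored below. Put $y_t=u_t$ for (S.7) and for the last array in (S.9), and $y_t=v_t$ otherwise.

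Each $g_t$ is a weight, namely $\sigma(-A_u^*)$ or $Q$, times a function that changes sign under $\pi_{y_t}$. This follows from Step 2, because $U$ changes sign under both exchanges and $Z_w$ under neither. If $u_t$ or $v_t$ is inactive, then $g_t=0$. The product of $P_o$ and the weight is invariant under $\pi_{y_t}$. For $Q$ this is (9), and for the other weight the product equals $\{1/P_o(X)+1/P_o(\pi_uX)\}^{-1}$. Thus $\mathrm E[g_t\mid\mathcal A_t]=0$, where $\mathcal A_t$ consists of the $\pi_{y_t}$-invariant events.

Let $z_t=|Z_{w_t}|$, or $z_t=1$ for (S.8). These numbers are constant on the orbit, and $|g_t|\le Cz_t$. An exchange at a site $y\notin\{u_s,v_s,w_s\}$ affects $g_s$ only through $A_{u_s}^*$ and $A_{v_s}^*$. By (8) and the bounded derivatives from Step 2,
$$|g_s-g_s\circ\pi_{y_t}|\le C\,b_{ts}z_s,\qquad b_{ts}=\mathbf 1\{y_t\in\{u_s,v_s,w_s\}\}+|J^*_{y_tu_s}|+|J^*_{y_tv_s}|,$$
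with the convention $J^*_{yy}=0$. All row and column sums of $(b_{ts})$ are at most $3+2J_0$.

Apply Lemma 3.2 to $\pm f$, with $f_t=\pm(f+f\circ\pi_{y_t})/2$. Using $2z_tz_s\le z_t^2+z_s^2$ and (S.1),
$$V\le C\sum_{t,s}z_tb_{ts}z_s\le C\sum_tz_t^2\le CN\hat M .$$
There are at most $Cp^3(d+1)^2$ entries. Taking $x=CL$ and a union bound shows that all of them are $O(\hat M^{1/2}\varepsilon)=O(\tau)$ with conditional probability at least $1-\delta$. This proves the claim.

The rest of the proof is deterministic on this event. Write $\hat\lambda$ for $\hat\lambda_\ell^{(a,b)}$, and assume it is positive. By (S.5),
$$\langle\hat q\,UU^\top\rangle\succeq c\hat\lambda I,\qquad \hat\lambda\le R^4. \tag{S.10}$$
The error of (4) is therefore always at most $C/\hat\lambda^3$, so we may assume $\tau\le1$.

**Step 4: the pilot fits the exchange probabilities.** Fix $a$ and put $\mathcal L_a^*=N^{-1}\sum_{t\in T_1}\psi(A_u^*)$. For $\Gamma\in\mathcal W$, the array $\Gamma-\Phi^\circ$ has width at most $2W$. Since $\psi'(x)=-\sigma(-x)$, (S.2) and (S.7) show that $N^{-1}\sum_{t\in T_1}\psi'(A_u^*)\{A_u(\Gamma)-A_u^*\}=O(\tau)$. Hence, uniformly over $\mathcal W$,
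$$\mathcal L_a(\Gamma)=\mathcal L_a^*+\frac1N\sum_{t\in T_1}\mathcal B(A_u(\Gamma),A_u^*)+O(\tau).$$
In particular, $\min_{\mathcal W}\mathcal L_a\ge\mathcal L_a^*-C\tau$. Also $\mathcal L_a(\Phi^\circ)\le\mathcal L_a^*+C\tau$ by (S.2), because $\psi$ is 1-Lipschitz.

So the objective (3) is at most $C\tau$ at $\Phi^\circ$, and hence at $\hat\Phi$. It follows that $\mathcal L_a(\hat\Phi)\le\mathcal L_a^*+C\tau$, that is,
$$\frac1N\sum_{t\in T_1}\mathcal B(\hat A_{(a,t)},A_{(a,t)}^*)\le C\tau\qquad\text{for every }a. \tag{S.11}$$
For any index, the times of $u$ and $v$ lie in $T_1$. By (S.3) and the Cauchy–Schwarz inequality,
$$\langle|\sigma(\hat A_u)-\sigma(A_u^*)|\rangle\le C\sqrt\tau,\qquad \langle\sigma'(A_u^*)\,|\hat A_u-A_u^*|\rangle\le C\sqrt\tau, \tag{S.12}$$
and likewise for $v$. Since $\sigma'=\sigma(1-\sigma)$, we also get
$$\big|\langle\sigma'(\hat A_u)\sigma'(\hat A_v)UU^\top\rangle-\langle\sigma'(A_u^*)\sigma'(A_v^*)UU^\top\rangle\big|\le C\sqrt\tau. \tag{S.13}$$

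**Step 5: the entrywise error of the pilot.** Let $\Delta=\hat\Phi-\Phi^\circ$ and $\zeta=\operatorname{vec}\Delta_\ell^{(a,b)}$, so that $|\zeta|\le2W$. Define
$$\alpha_1=Y_u^\top\sum_{w\notin\{u,v\}}\Delta_{uw}Z_w,\qquad \beta_1=Y_v^\top\sum_{w\notin\{u,v\}}\Delta_{vw}Z_w .$$
When $U\ne0$, both sites are active, and the symmetry (1) gives
$$\hat A_u-A_u^\circ=\alpha_1+U^\top\zeta,\qquad \hat A_v-A_v^\circ=\beta_1+U^\top\zeta,\qquad \hat J-J^\circ=2U^\top\zeta. \tag{S.14}$$
The coefficients in $\alpha_1$ and $\beta_1$ do not depend on $t$, and their norms sum to at most $2W$. So (S.9) yields
$$\langle Q_\alpha\alpha_1U\rangle,\quad \langle Q\sigma(\alpha)\alpha_1U\rangle,\quad \langle Q_\beta\beta_1U\rangle\ =\ O(\tau). \tag{S.15}$$

Let $G=\langle Q\sigma(\alpha)UU^\top\rangle$. By (S.5) and $|\alpha-A_u^*|\le J_0/2$,
$$c\,\sigma'(A_u^*)\sigma'(A_v^*)\le Q\sigma(\alpha)\le C\sigma'(A_u^*).$$
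Multiply the first identity in (S.14) by $Q\sigma(\alpha)U$ and average. By (S.2), (S.15) and (S.12),
$$G\zeta=\langle Q\sigma(\alpha)(\hat A_u-A_u^*)U\rangle+O(\tau)=O(\sqrt\tau).$$
With (S.13), this gives $\hat\lambda|\zeta|^2\le C\zeta^\top G\zeta+C\sqrt\tau|\zeta|^2\le C\sqrt\tau|\zeta|$. Hence
$$|\zeta|\le C\sqrt\tau/\hat\lambda. \tag{S.16}$$
This is the bound used in Remark 2.1.

**Step 6: the correction.** Expand $F$ in (S.4) to first order and apply (S.3). With the gradient of $q$ taken at $(A_u^*,A_v^*,J^*)$,
$$\big|\hat q-Q-\nabla q\cdot(\hat A_u-A_u^*,\ \hat A_v-A_v^*,\ \hat J-J^*)\big|\le C\big\{\mathcal B(\hat A_u,A_u^*)+\mathcal B(\hat A_v,A_v^*)+(\hat J-J^*)^2\big\}.$$
By (S.11) and (S.2), the right side has average $O(\tau+|\zeta|^2)$. The gradient is bounded, so by (S.2) we may replace the three increments by those in (S.14) at an average cost of $O(\tau)$. In the coordinates $(\alpha,\beta,J)$, those increments are $(\alpha_1,\beta_1,2U^\top\zeta)$. Therefore, by (S.8) and (S.15),
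$$\begin{aligned}\langle\hat qU\rangle&=\langle QU\rangle+\langle Q_\alpha\alpha_1U\rangle+\langle Q_\beta\beta_1U\rangle+2\langle Q_JUU^\top\rangle\zeta+O(\tau+|\zeta|^2)\\&=-\tfrac12\langle QUU^\top\rangle\zeta+O(\tau+|\zeta|^2).\end{aligned}$$
By (S.4), (S.12) and (S.2), we also have $\langle|\hat q-Q|\rangle\le C(\sqrt\tau+|\zeta|)$. The definition (4) now gives
$$\langle\hat qUU^\top\rangle\operatorname{vec}\big(\tilde\Phi_\ell^{(a,b)}-\Phi_\ell^{(a,b)}\big)=\langle\hat qUU^\top\rangle\zeta+2\langle\hat qU\rangle=O(\tau+|\zeta|^2).$$
By (S.10) and (S.16), the error is at most $C\tau/\hat\lambda^3$. ∎

## S4 Proof of Theorem 4.1(ii)

Constants may now depend also on $M$ and $\gamma$. Call a site $w\in[p]\times[2N]$ *free* if $|S_w|\le R/2$. Condition on the set of free sites and on the variables at all other sites. By Lemma S1.1, the free variables have the same form of density as before, with $\bar\nu_a$ in place of $\nu_a$.

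Fix an index. For $t\in T_2$, let $F_t=\{u,u',v,v'\}$. These four sites are distinct, and every site lies in at most two of the sets $F_t$. Call $t$ *good* if all sites of $F_t$ are free. Define
$$\xi_t=\sum_{y\in F_t}\sum_{w\notin F_t}|\Phi_{yw}||S_w|,\qquad \chi_t=e^{-R\xi_t}.$$
For good $t$, (7) gives $|A_u^*|+|A_v^*|\le R\xi_t+4WR^2$. Since $\sigma'(x)\ge e^{-|x|}/4$,
$$\sigma'(A_u^*)\sigma'(A_v^*)\ge c\,\chi_t. \tag{S.17}$$

**Step 1: one block.** Let $t$ be good, and let $\mathcal A_t$ be generated by the variables outside $F_t$. We have $|H_{F_t}|\le(R\xi_t+WR^2)/2$. So, given $\mathcal A_t$, the block has density at least $e^{-WR^2}\chi_t$ with respect to the product of the measures $\bar\nu$.

Under that product measure, $Y_u=D_u$ and $Y_v=D_v$ are independent. By (A2), their second moment matrices are at least $2\gamma I$. Hence, for every unit vector $z$,
$$\mathrm E[(z^\top U_t)^2\mid\mathcal A_t]\ge c_1\chi_t,\qquad c_1=4\gamma^2e^{-WR^2}.$$

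**Step 2: the sum over blocks.** For good $t$, put $g_t=c_1\chi_t^2-\chi_t(z^\top U_t)^2$. Then $|g_t|\le C$ and $\mathrm E[g_t\mid\mathcal A_t]\le0$.

Replace the four variables in $F_t$ by fixed values whose statistics have norm at most $R/2$. This changes $U_s$ for at most eight values of $s$. The absolute changes in the $\xi_s$ sum to at most $4RW$. So $\sum_sg_s$ changes by at most $C$, and Lemma 3.2 applies with $V\le CN$.

Let $\Sigma=N^{-1}\sum_{t\text{ good}}\chi_tU_tU_t^\top$, which has norm at most $R^4$, and let $c_2=\frac14e^{-48R(WM+1)}$. Fix a net of the unit sphere with mesh $c_1c_2/(4R^4)$. Its size is bounded by a constant. By a union bound, with probability at least $1-\delta$, for all indices and all $z$ in the net,
$$z^\top\Sigma z\ \ge\ \frac{c_1}N\sum_{t\text{ good}}\chi_t^2-C\varepsilon. \tag{S.18}$$

**Step 3: counting good blocks.** Suppose $\hat M\le M$ and $\rho\le1$. Since $x\le1+\varphi(x)$, we have $\sum_{t\le n}|S_{(a,t)}|\le nM$ for every $a$. Each series thus has at most $2nM/R\le N/20$ sites in $[2N]$ that are not free. As $|T_2|\ge0.6N$, at least $N/2$ values of $t$ are good.

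Moreover,
$$\sum_{t\in T_2}\xi_t\le2n(WM+\rho)\le6N(WM+1).$$
So at most $N/4$ values of $t$ have $\xi_t>24(WM+1)$, and $N^{-1}\sum_{t\text{ good}}\chi_t^2\ge c_2$. By (S.18) and the choice of mesh, $\lambda_{\min}(\Sigma)\ge c_1c_2/2-C\varepsilon$.

Now intersect three events: $\{\hat M\le M\}$, the event (S.18), and the event in Step 3 of Section S3. The intersection has probability at least $1-3\delta$. On it, when $\tau\le1$, (S.17) and (S.13) give $\hat\lambda\ge c'-C\sqrt\tau$ for all indices, with a constant $c'>0$. Since $\tau\le M(\varepsilon+\rho)$, the result follows. ∎

## S5 Proof of Proposition 3.1 and verification of the examples

**Proof of Proposition 3.1.** Put
$$G_a=\sum_{t\le n}\varphi(|S_{(a,t)}|),\quad \lambda=\frac{\varepsilon}{2m},\quad \mathcal M=\max_a\mathrm Ee^{\lambda G_a},\quad \Theta=\max_a\mathrm E[G_ae^{\lambda G_a}].$$
Note that $\lambda\varphi(x)\le x/(2m)$.

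We first check that $\mathcal M$ and $\Theta$ are finite. Fix $a$, write $u=(a,t)$, and let $\Xi=1+\sum_{t\le n}\big(|S_u|+\sum_v|\Phi_{uv}||S_v|\big)$. By (10), $\sup_w\mathrm Ee^{|S_w|/m}<\infty$, so $\Xi$ has all moments. Deleting from $\Xi$ the terms containing $S_u$ leaves an $\mathcal H_u$-measurable $\Xi_u$ with $1\le\Xi_u\le\Xi\le\Xi_u\{1+(1+W)|S_u|\}$. So (10) gives
$$\mathrm E[\Xi^je^{|S_u|/(2m)}\mid\mathcal H_u]\le C_j\,\Xi^{j+1}.$$
Applying this for $t=1,\dots,n$ in turn shows that $\mathrm E[\Xi\exp\{\sum_t|S_u|/(2m)\}]<\infty$, as required.

We have $\varphi(x)e^{\lambda\varphi(x)}\le8m^2e^{x/m}$. Condition the $t$th term of $G_ae^{\lambda G_a}$ on $\mathcal H_u$ and use (10). With $C_0=8m^3$,
$$\mathrm E[G_ae^{\lambda G_a}]\le C_0\sum_{t\le n}\mathrm E\Big[\Big(1+\sum_v|\Phi_{uv}||S_v|\Big)e^{\lambda G_a}\Big].$$
Let $K=4C_0W$ and suppose $\varepsilon\le1/K$. Then $x\le K+\varphi(x)/K$ for $x\ge0$. By stationarity, $\sum_{t\le n}\varphi(|S_{(b,t+\ell)}|)$ has the law of $G_b$. Using also $xe^{\lambda y}\le xe^{\lambda x}+ye^{\lambda y}$ for $x,y\ge0$, we obtain
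$$\Theta\le C_0(1+WK)\,n\mathcal M+\frac{2C_0W}{K}\,\Theta .$$
Thus $\Theta\le C'n\mathcal M$ with $C'=2C_0(1+WK)$.

Jensen's inequality for $x\log x$ gives $\mathcal M\log\mathcal M\le\lambda\Theta$, so $\log\mathcal M\le C'\lambda n$. Finally, $m\lambda n\ge\sqrt{LN}\ge L$. Hence $P\{G_a>(C'+m)n\}\le e^{-L}\le\delta/p$, and (A1) holds with $M=1+C'+m$. ∎

**Example 2.3.** For the first three types, the left side of (10) is bounded by a constant when $m$ is large.

Consider a beta conditional with shape parameters $\alpha,\beta\ge\alpha_0$, and let $h\le\min\{\alpha_0/2,1\}$. Then $e^{h|s(x)|}\le2\{x^{-h}+(1-x)^{-h}\}$. By log-convexity of the gamma function,
$$\mathrm E[X_u^{-h}\mid\mathcal H_u]=\frac{\Gamma(\alpha-h)}{\Gamma(\alpha)}\,\frac{\Gamma(\alpha+\beta)}{\Gamma(\alpha+\beta-h)}\le\frac{\Gamma(\alpha_0-h)}{\Gamma(\alpha_0)}\,(\alpha+\beta)^h,$$
and likewise for $1-X_u$. Since $\alpha+\beta\le C+2|\eta_u|$, condition (10) holds for large $m$, and Proposition 3.1 gives (A1).

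The resulting $M$ does not depend on $R$. As $R\to\infty$, the covariance of $s_a$ under $\bar\nu_a$ converges to a positive definite matrix, uniformly over compact parameter sets. This gives (A2).

In the examples of BJS, the sign constraints on the interactions give the stated bounds on the conditional parameters. They also bound the interaction kernel by a multiple of $g(x)^{1/2}g(y)^{1/2}$, where $g$ is the product of the base densities. By the Cauchy–Schwarz inequality, both dominant eigenfunctions are then at most a multiple of $g^{1/2}$. Their product is the stationary density, so $\mathrm E|S_u|<\infty$.

**Example 2.4.** By definition, $\sum_vK_{uv}\operatorname{Cov}(X_v,X_w)=\mathbf 1\{u=w\}$. So $\sum_vK_{uv}X_v$ is independent of $\mathcal H_u$ and has variance $K_{uu}$. This gives (2) with $s_a(x)=x$ and $\nu_a(dx)=e^{-K_{uu}x^2/2}dx$. Since $1/m\le K_{uu}\le W$, the covariance bound in (A2) holds.

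By (6), the covariance matrix of $(X_1^{(a)},\dots,X_n^{(a)})$ has trace at most $mn$ and operator norm at most $mn/L$. By Gaussian concentration, the norm of this vector exceeds $\sqrt{mn}+\sqrt{2mn}$ with probability at most $e^{-L}\le\delta/p$. So (A1) holds with $M=1+6m$.

## S6 Proof of Theorem 2.3

Under $P_0$, let all variables be independent uniform signs. For $j=(a,b,\ell)$ with $a<b$ and $|\ell|\le d$, let $P_j$ have the single interaction $\Phi_\ell^{(a,b)}=\Phi_{-\ell}^{(b,a)}=\kappa$. Under $P_j$, the pairs $(X_t^{(a)},X_{t+\ell}^{(b)})$ are independent over $t$, and all other variables are independent uniform signs. These are stationary solutions in the stated class. The number of alternatives is $K=\binom p2(2d+1)\ge p(d+1)/2$.

The likelihood ratio of the observations under $P_j$ against $P_0$ is
$$\Lambda_j=\prod_{t:\ t,\,t+\ell\in[n]}\big(1+\tanh(\kappa)\,X_t^{(a)}X_{t+\ell}^{(b)}\big).$$
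If $n\le d$ and $\ell=d$, then $\Lambda_j=1$, and the two graphs cannot be distinguished. Hence $n\ge d+1$.

Each $j$ defines a matching on the sites. For $j\ne j'$, the two matchings share no edge and their union has no cycle. Indeed, if they involve the same two series, an alternating path advances in time by $\ell-\ell'\ne0$ every two steps. Otherwise every path has at most two edges. Expanding the products therefore gives $\mathrm E_0[\Lambda_j\Lambda_{j'}]=1$. Also $\mathrm E_0\Lambda_j^2\le(1+\kappa^2)^n\le e^{n\kappa^2}$. The average $\bar\Lambda$ of the $\Lambda_j$ thus satisfies $\mathrm E_0\bar\Lambda^2\le1+e^{n\kappa^2}/K$.

Let $B$ be the event that the procedure reports an edge. Then $P_0(B)\le\delta$ and $\mathrm E_0[\bar\Lambda\mathbf 1_B]\ge1-\delta$. By the Cauchy–Schwarz inequality,
$$(1-\delta)^2\le\delta\,(1+e^{n\kappa^2}/K).$$
Since $\delta\le1/8$, this gives $e^{n\kappa^2}\ge K/(2\delta)\ge e^L/4$. As $L\ge\log16$, we conclude that $n\kappa^2\ge L/2$. ∎
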